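\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{float}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\rtw}{\mathbb{R}^2}
\newcommand{\rth}{\mathbb{R}^3}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\cro}{\mathsf{cr}}

\begin{document}

\title{Necklaces for links from balls resting on a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C17, 52C26, 57K10}
\keywords{Ball packings, Links, Circle packings}

\begin{abstract}
The \textit{ball number} $\ball(L)$ of a link $L$ is the least number of solid balls in a necklace representing $L$. Ram\'irez Alfons\'in and Rasskin bounded it by five times the crossing number, using the circle packing theorem and Lorentzian geometry. We derive their bound from the circle packing theorem by two short lemmas of Euclidean geometry. The idea is to build the crossings from balls tangent to the plane of the diagram. In a separate section, we combine this idea with a theorem of Brooks to lower the constant from five to four.
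\end{abstract}

\maketitle

\section{Introduction}

A \textit{link} is a finite union of disjoint tame simple closed curves in $\rth$, considered up to ambient isotopy. The \textit{crossing number} $\cro(L)$ of a link $L$ is the least number of crossings in a diagram of $L$.

Two balls, or two disks, \textit{overlap} if their interiors meet. A \textit{packing} is a family in which no two members overlap. A \textit{closed chain} is a cyclic sequence of balls, each tangent to the next, and its \textit{thread} is the polygon through their centers. A \textit{necklace representation} of $L$ is a packing of solid balls, divided into closed chains whose threads form $L$. The \textit{ball number} $\ball(L)$ is the least number of balls in such a packing.

The ball number was introduced by Maehara \cite{mae}. Maehara and Oshiro \cite{hexlet} showed that it equals $8$ for the Hopf link. The following general bound is due to Ram\'irez Alfons\'in and Rasskin \cite{RR}, and our purpose is to give a simple proof of it.

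\begin{thm}\label{main}
Let $L$ be a link with no split unknotted component. Then
$$\ball(L)\le 5\,\cro(L).$$
\end{thm}

A \textit{split unknotted component} is an unknot which a sphere separates from the rest of the link. It needs three balls and no crossing, so the hypothesis cannot be dropped, although the first arXiv version of \cite{RR} leaves it out. (In \cite{RR2} the result is quoted for non-trivial, non-splittable links.) For a link with $u$ such components, Theorem \ref{main} gives $\ball(L)\le 5\,\cro(L)+3u$.

The only earlier proof we know is that of \cite{RR}, and we keep its general plan: pack disks according to the diagram and its medial graph, turn disks into balls, and add bridges at the crossings. In \cite{RR}, one strand runs through a ball placed at the crossing, and the other climbs over that ball. Computations with Lorentzian Gram matrices confine each bridge to a region, and a discussion of five cases shows that these regions do not overlap.

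We discard the ball at the crossing. Both strands are made of balls tangent to the plane, one strand on each side, so the plane itself keeps them apart. An inversion turns any such ball into a half-space, and one inequality then excludes all the remaining overlaps. Balls resting on a plane have been used before, see \cite{mae,GMY}, and this inversion is the usual normalization of a horoball in hyperbolic geometry.

It was conjectured in \cite{RR} that $4$ is the right constant, with equality for alternating links. The inequality was proved in \cite{RR2} for a family of alternating algebraic links. With a deeper theorem on disk packings, our construction gives it in general. We do not address the question of equality.

\begin{thm}\label{four}
Let $L$ be a link with no split unknotted component. Then
$$\ball(L)\le 4\,\cro(L).$$
\end{thm}

Section \ref{sec:rings} contains the two geometric lemmas, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}. Theorem \ref{four} is proved in Section \ref{sec:four}, which is not needed for Theorem \ref{main}.

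\section{Rings, beads and bridges}\label{sec:rings}

\subsection{From disks to balls}
We identify $\rtw$ with the plane $\{z=0\}$ of $\rth$. As in \cite{RR}, the \textit{blowing up} of a disk $d$ with center $c$ and radius $r$ is the ball $b$ with the same center and radius. It turns a disk packing into a ball packing with the same tangencies.

A ball \textit{rests at} $p\in\rtw$ if it is tangent to $\rtw$ at $p$, from either side. We call $p$ its \textit{foot}. If its radius is $\rho$, then its center is at distance $\sqrt{|p-c|^2+\rho^2}$ from $c$. Hence it does not overlap $b$ if and only if
\begin{equation}\label{eq:f}
\rho\le f_d(p):=\frac{|p-c|^2-r^2}{2r},
\end{equation}
and equality means tangency. A half-plane $d$ blows up to the half-space $d\times\mathbb{R}$. For $p\notin d$, the same criterion then holds with $f_d(p)$ the distance from $p$ to $d$.

All our inversions are centered on $\rtw$. They preserve tangencies and each side of $\rtw$, and they commute with blowing up.

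\subsection{Rings and beads}
A \textit{ring} is a cyclic sequence of four disks $d_1,\dots,d_4$ in which consecutive disks are externally tangent and opposite disks are disjoint. We write $c_i$ for the center of $d_i$, $b_i$ for its blowing up, and $f_i$ for $f_{d_i}$.

The sides of the quadrilateral $c_1c_2c_3c_4$ are covered by the four disks. Let $W$ be its interior. The complement of the disks in $\rtw\cup\{\infty\}$ has two components. One contains $\infty$. The other lies in $W$; we call it the \textit{gap} and denote it by $\Omega$. A \textit{bead} of the ring is a ball which rests at a point of $\Omega$ and overlaps none of $b_1,\dots,b_4$.

\begin{lem}\label{lem:bead}
Let $\beta$ be a bead of a ring, and let $p$ be its foot.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\gamma$ be a ball which meets $\rtw$, is disjoint from $\Omega$, and overlaps none of $b_1,\dots,b_4$. Then $\gamma$ does not overlap $\beta$.
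\item If $\beta$ is tangent to $b_i$, then the half-open segment $[p,c_i)$ lies in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\beta$ lies above the plane. Let $\sigma$ be the inversion centered at $p$ which maps $\beta$ to $\{z\ge1\}$. The disks $d_i'=\sigma(d_i)$ form a ring, with centers $c_i'$, radii $r_i$ and open quadrilateral $W'$. Since $\beta$ is a bead, $r_i\le 1$ for every $i$. The component of the complement of this ring which contains $\infty$ is $\sigma(\Omega)$. Therefore,
\begin{equation}\label{eq:inside}
\text{a point of $\rtw$ outside $\sigma(\Omega)$ and outside the disks $d_i'$ lies in $W'$.}
\end{equation}

(a) Since $p\notin\gamma$, the image $\sigma(\gamma)$ is a solid ball. Let $\rho$ be its radius and $(q,h)\in\rtw\times\mathbb{R}$ its center. It meets $\rtw$, so $|h|\le\rho$ and $q\in\sigma(\gamma)$. It does not overlap $\sigma(b_i)$, so
$$|q-c_i'|^2\ \ge\ (r_i+\rho)^2-h^2\ \ge\ r_i^2+2\rho r_i\ \ge\ (1+2\rho)\,r_i^2 .$$
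By \eqref{eq:inside}, $q\in W'$. Thus one of the four sides of $W'$, say $c_i'c_j'$, is seen from $q$ under an angle of at least $90^\circ$. For this side,
$$(1+2\rho)(r_i^2+r_j^2)\ \le\ |q-c_i'|^2+|q-c_j'|^2\ \le\ (r_i+r_j)^2\ \le\ 2(r_i^2+r_j^2).$$
Hence $h+\rho\le2\rho\le1$. This means that $\sigma(\gamma)$ lies in $\{z\le 1\}$, so it does not overlap $\sigma(\beta)$.

\medskip
(b) Say $i=1$, so that $r_1=1$. We measure angles at $c_1'$, from the direction of $c_3'$. For $j=2,4$, the side $c_j'c_3'$ has length $r_j+r_3$ and is a shortest side of the triangle $c_1'c_j'c_3'$. So $c_2'$ and $c_4'$, and with them all of $W'$, lie within an angle of $60^\circ$. For $j\ne1$, the disk $d_j'$ is seen from $c_1'$ under a half-angle of at most $\arcsin\frac{r_j}{1+r_j}\le 30^\circ$. So $d_2',d_3',d_4'$ lie within an angle of $90^\circ$.

By \eqref{eq:inside}, $p=\sigma(\infty)$ lies in $W'$. The extension of $[p,c_1']$ beyond $c_1'$ is therefore at an angle of at least $120^\circ$, and it misses $d_2',d_3',d_4'$. Every point of $(p,c_1)$ which is not interior to $d_1$ is mapped by $\sigma$ into this extension. Hence $[p,c_1]$ misses $d_2,d_3,d_4$. The boundary of $W$ is covered by these three disks and by the two radii of $d_1$ which end on $d_2$ and $d_4$. So $[p,c_1)$ misses the boundary of $W$, and it starts in $W$.
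\end{proof}

\subsection{Bridges}
A \textit{bridge} between two opposite balls $b_i$ and $b_{i+2}$ is either a bead tangent to both, or a pair of tangent beads on the same side of $\rtw$, one tangent to $b_i$ and the other to $b_{i+2}$. By reflection in $\rtw$, a bridge can be placed on either side.

\begin{lem}\label{lem:bridge}
Let $d_0$ be a disk tangent to the four disks of a ring, with its interior in the gap. Then one pair of opposite balls has a bridge of one bead, and the other has a bridge of two beads. The three feet lie in the interior of $d_0$.
\end{lem}

\begin{proof}
We use the same normal form as \cite{RR}. After an inversion at the point $d_0\cap d_4$ and a similarity, $d_0=\{y\le0\}$ and $d_4=\{y\ge2\}$, while $d_1$ and $d_3$ are unit disks centered at $(-t,1)$ and $(t,1)$ for some $t>0$, see Figure \ref{fig:strip}. The disk $d_2$ is tangent to $d_0$, $d_1$ and $d_3$. So it has center $(0,s)$ and radius $s$, where $t^2+(1-s)^2=(1+s)^2$, that is, $s=t^2/4$. As $d_2$ misses $d_4$, we have $t<2$. At a point $(x,-w)$ with $w>0$, the functions in \eqref{eq:f} are
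$$f_1=w+\frac{(x+t)^2+w^2}{2},\quad f_3=w+\frac{(x-t)^2+w^2}{2},\quad f_2=w+\frac{2(x^2+w^2)}{t^2},\quad f_4=w+2.$$

\textit{One bead.} At $(0,-t)$ we have $f_1=f_3=t+t^2$ and $f_2=f_4=t+2$. A ball resting there, with the smaller of these two numbers as radius, is a bridge for one of the two pairs.

\textit{Two beads.} Choose $w>0$ with $w+w^2/2=t$. The two balls of radius $t$ resting above $(-t,-w)$ and $(t,-w)$ are tangent to each other. At the first foot $f_1=t<f_3$, at the second $f_3=t<f_1$, and at both $f_2,f_4>2>t$. So these balls form a bridge between $b_1$ and $b_3$. By shifting the labels, $b_2$ and $b_4$ also have a bridge of two beads.

These balls meet the plane only in the interior of $d_0$, so none contains the image of $\infty$. They are thus still solid balls when we undo the inversion.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.85]
\fill[black!8] (-3.6,2) rectangle (3.6,2.6);
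\fill[black!4] (-3.6,0) rectangle (3.6,-2.2);
\draw (-3.6,2)--(3.6,2);
\draw[dashed] (-3.6,0)--(3.6,0);
\draw[fill=black!8] (-1.5,1) circle (1) node {$d_1$};
\draw[fill=black!8] (1.5,1) circle (1) node {$d_3$};
\draw[fill=black!8] (0,.5625) circle (.5625) node {$d_2$};
\node at (-3.2,2.3) {$d_4$};
\node at (-3.2,-.35) {$d_0$};
\fill (-1.5,-1) circle (.06) node[below] {\small $(-t,-w)$};
\fill (1.5,-1) circle (.06) node[below] {\small $(t,-w)$};
\draw[fill=white] (0,-1.5) circle (.06) node[below] {\small $(0,-t)$};
\end{tikzpicture}
\caption{The feet of a bridge of one bead (white) and of a bridge of two beads (black), for $t=3/2$.}
\label{fig:strip}
\end{figure}

\section{The proof of the main theorem}\label{sec:proof}

\subsection{From diagrams to disk packings}\label{sec:diagrams}
The \textit{carrier} of a disk packing is the plane graph whose edges are the segments between the centers of tangent disks. We use the Koebe--Andreev--Thurston theorem in the following form, see \cite{koebe,stephenson}.

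\begin{thm}\label{KAT}
Let $T$ be a simple graph triangulating the sphere $\rtw\cup\{\infty\}$, and let $F$ be a face of $T$. Some orientation-preserving homeomorphism of the sphere maps $T$ to the carrier of a disk packing in $\rtw$, and maps $F$ to the unbounded face.
\end{thm}

Let $\LL$ be a connected diagram with $n\ge3$ crossings, minimal for its link. The crossings cut it into $2n$ \textit{arcs}, and it divides the sphere into $n+2$ \textit{regions}. By minimality there is no nugatory crossing, so no arc is a loop and every region is bounded by a cycle. The regions have $4n>2(n+2)$ corners in all, so they are not all bigons.

We build a triangulation $T$ of the sphere in three steps. The first two give the \textit{pyramidal patchwork} of \cite{RR}.
\begin{enumerate}
\item Take $\LL$ as a graph, with a vertex at each crossing and at the midpoint of each arc.
\item Cut off each corner of each region by an edge joining the midpoints of its two arcs. In a bigon, use one edge for both corners.
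\item In each region which is not a bigon, join a new vertex to all the midpoints on its boundary.
\end{enumerate}
If two arcs with the same two ends form a corner of a region, then they make up the whole cycle bounding it, and the region is a bigon. It follows that $T$ has no multiple edges, and that two arcs which are opposite at a crossing have non-adjacent midpoints.

Apply Theorem \ref{KAT} to $T$, with $F$ a face incident to a vertex added in step (3). We obtain a disk packing $\DD$, and we regard $\LL$ as drawn on its carrier. We call the $2n$ disks at the midpoints the \textit{arc disks}.

Around a crossing $v$, the four arc disks form a ring. Its open quadrilateral $W_v$ is the interior of the union of the four triangles at $v$, so the sets $W_v$ are pairwise disjoint. Since the ring covers the boundary of $W_v$, any further disk of $\DD$ has its interior either inside $W_v$ or outside it, according to the position of its center. Thus the disk $d_v$ of the vertex $v$ has its interior in the gap $\Omega_v$, and no arc disk meets $\Omega_v$.

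\subsection{Proof of Theorem \ref{main}}\label{sec:mainproof}
Take a minimal diagram of $L$. Its connected pieces are minimal diagrams, and by hypothesis each of them has a crossing. Necklaces for the pieces can be placed far apart, so it suffices to treat a connected minimal diagram $\LL$ with $n\ge1$ crossings. If $n\le2$, then $\LL$ represents the Hopf link, whose ball number is $8=4n$ by \cite{hexlet}. Let then $n\ge3$, and let $\DD$ be as above.

Blow up the arc disks to $2n$ \textit{arc balls}. At each crossing $v$, apply Lemma \ref{lem:bridge} with $d_0=d_v$. Place the bridge of the over-strand above $\rtw$ and the bridge of the under-strand below $\rtw$. This gives $2n+3n=5n$ balls, which form one closed chain along each component of the link. Two claims finish the proof.

\medskip
\noindent\textbf{Claim 1.} \textit{The balls form a packing.}

The arc balls form a packing because $\DD$ does. Let $\beta$ be a bead at a crossing $v$. By definition it does not overlap the four arc balls around $v$, and by Lemma \ref{lem:bead}(a) it overlaps no other arc ball. So no bead overlaps an arc ball.

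Let $\gamma$ be a bead at a crossing $v'\neq v$. Its only point in $\rtw$ lies in $W_{v'}$, hence not in $\Omega_v$. By Lemma \ref{lem:bead}(a) again, $\gamma$ does not overlap $\beta$. Finally, two beads at the same crossing are externally tangent or lie on opposite sides of $\rtw$.

\medskip
\noindent\textbf{Claim 2.} \textit{The threads form the link represented by $\LL$.}

The centers of the arc balls cut the threads into paths, one for each bridge. Consider the path of the upper bridge at $v$. It joins two opposite corners of $W_v$, and the rest of it lies in the prism $W_v\times(0,\infty)$. For its first and last segments, this is Lemma \ref{lem:bead}(b). For the middle segment, if there is one, it holds because both feet lie in the interior of $d_v$, which is convex.

Along this path the height has a single maximum, attained at a vertex or on the whole middle segment. So the path is unknotted in its prism. An isotopy of the prism, fixed on its boundary, moves the path directly above the over-strand of $\LL$ in $W_v$. In the same way, the lower path can be moved within $W_v\times(-\infty,0)$ directly below the under-strand. All these open prisms are disjoint, so the isotopies can be performed together. The result is a link with diagram $\LL$. \qed

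\section{Four balls per crossing}\label{sec:four}

The disks $d_v$ served only to provide the bridges. We now remove them, and deform the remaining packing until each bridge needs just one bead. A topological argument on the deformation space of a packing was used for another purpose by Liu and Zhou \cite{LZ}.

\subsection{The Brooks parameter}
In the gap of a ring, start from $d_2$ and stack disks tangent to $d_1$, $d_3$ and the previous disk, for as long as they fit. Let $n_0\ge0$ be their number. If a four-sided gap remains, repeat the process in it with the two pairs of opposite sides exchanged, and so on. The successive counts define the \textit{Brooks parameter} $n_0+1/(n_1+1/(n_2+\cdots))$ of the gap.

Only two values matter here. If the parameter is $2$, the gap holds two tangent disks which are both tangent to $d_1$ and $d_3$. If it is $1/2$, the same is true with $d_2$ and $d_4$.

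\begin{thm}[Brooks \cite{brooks1}, see also \cite{brooks2}]\label{brooks}
Consider a disk packing whose carrier has $n$ quadrilateral faces, all the other faces being triangles. On the space of packings of the sphere with the same embedded tangency graph, taken up to M\"obius transformations, the $n$ Brooks parameters define a homeomorphism onto $(0,\infty)^n$.
\end{thm}

We also use the Poincar\'e--Miranda theorem \cite{kulpa}: a continuous map $g\colon[a,b]^n\to\mathbb{R}^n$ has a zero if, for every $i$, we have $g_i\le0$ on the face $x_i=a$ and $g_i\ge0$ on the face $x_i=b$.

\subsection{Proof of Theorem \ref{four}}
As in Section \ref{sec:mainproof}, we reduce to a connected minimal diagram with $n\ge3$ crossings. Remove the disks $d_v$ from the packing $\DD$ of Section \ref{sec:diagrams}. The faces of the carrier are now triangles and the $n$ quadrilaterals $W_v$. Apply Theorem \ref{brooks}, and normalize the packings by fixing the three disks around the unbounded face. We obtain packings $\DD(\tau)$ in $\rtw$, depending continuously on $\tau\in[\frac12,2]^n$, in which the gap $\Omega_v$ has parameter $\tau_v$. Their carriers are isotopic, and we carry $\LL$ along with them.

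Let $A_v$ be the set of those $\tau$ for which the ring at $v$ has a bead tangent to $b_1$ and $b_3$. Define $B_v$ in the same way with $b_2$ and $b_4$. These sets have three properties.

\medskip
(i) \textit{They are closed.} Let $\tau_k\to\tau$ with $\tau_k\in A_v$. A subsequence of the corresponding feet converges to a point $p\in\overline{W_v}$ with $0\le f_1(p)=f_3(p)\le\min\{f_2(p),f_4(p)\}$. The common value is not $0$, since $d_1$ and $d_3$ are disjoint. So $p$ is outside the four disks. Hence $p\in\Omega_v$ and $\tau\in A_v$. The argument for $B_v$ is the same.

\medskip
(ii) \textit{They cover the cube.} The closure of $\Omega_v$ is a topological square with one side on each $d_i$. The function $f_1-f_3$ is negative on the first side and positive on the third. Likewise, $f_2-f_4$ is negative on the second side and positive on the fourth. By the Poincar\'e--Miranda theorem, both vanish at some $p\in\Omega_v$. A ball of radius $\min\{f_1(p),f_2(p)\}$ resting at $p$ shows that $\tau\in A_v\cup B_v$.

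\medskip
(iii) \textit{If $\tau_v=2$ then $\tau\in A_v$, and if $\tau_v=\frac12$ then $\tau\in B_v$.} Let $\tau_v=2$. Invert at the common point of the two disks stacked in $\Omega_v$, so that they become half-planes bounding a strip of width $2$. The ring now lies in this strip, and $d_1$ and $d_3$ touch both of its sides. So these two disks have radius $1$, and the other two have radius at most $1$. Therefore $\{z\ge1\}$ is the image of a bead tangent to $b_1$ and $b_3$. The case $\tau_v=\frac12$ is symmetric.

\medskip
By (iii) and the Poincar\'e--Miranda theorem, the $n$ functions
$$g_v(\tau)=\operatorname{dist}(\tau,B_v)-\operatorname{dist}(\tau,A_v)$$
have a common zero $\tau$. By (i) and (ii), this $\tau$ lies in $A_v\cap B_v$ for every $v$. So in $\DD(\tau)$ both strands of every crossing have a bridge of one bead.

Place these beads above and below the plane as $\LL$ prescribes. Claims 1 and 2 hold with the same proofs, since the disks $d_v$ entered them only for bridges of two beads. The $2n$ arc balls and the $2n$ beads are thus a necklace representation with $4n$ balls. \qed

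\end{document}
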